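\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fe}{\mathcal{F}_e}
\newcommand{\Ae}{\mathcal{A}_e}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ch}{\mathrm{CH}}

\title{An Optimal Algorithm for the Free Space of a Spider Robot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spider robot with legs of maximal length $R$ is stable at a point $P$ if $P$ lies in the convex hull of the footholds within distance $R$ of $P$. We consider the set $\F$ of such points when the footholds form disjoint polygonal regions with $n$ edges in total. Let $N$ be the number of pairs of edges at distance at most $2R$, each edge being also paired with itself. We prove that $\F$ has size $O(N)=O(n^2)$. This removes the Davenport--Schinzel factor from the bound of Boissonnat, Devillers, and Lazard and solves their open problem. We also compute $\F$ deterministically in $O(n\log n+N)$ time using $O(N)$ space. Both bounds are optimal in the worst case, and the time bound is new even for point footholds. No general position assumption is made on the footholds.
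\end{abstract}

\section{Introduction}

The \emph{spider robot} is a model of legged locomotion due to Boissonnat, Devillers, Donati, and Preparata~\cite{BDDP}. Its body is a point of the plane, and its legs can take any length between $0$ and $R$. Its feet must rest on a prescribed set $\Sf$ of \emph{footholds}. A foothold is \emph{accessible} from a placement $P$ of the body if it is within distance $R$ of $P$, and $P$ is \emph{stable} if it belongs to the convex hull of the accessible footholds. The stable placements form the \emph{free space} $\F$, in which the trajectories of the body are to be found.

For $n$ point footholds, the worst-case size of $\F$ is $\Theta(n^2)$, and $\F$ can be computed in $O(n^2\log n)$ time~\cite{BDDP}. Boissonnat, Devillers, and Lazard~\cite{BDL} treated disjoint polygonal regions with $n$ edges. Their bounds depend on the arrangement $\Ae$ of the $n$ curves at distance $R$ from the edges. Under four nondegeneracy hypotheses, they show that $\F$ has size $O(|\Ae|\alpha_8(n))$ and compute it in $O(|\Ae|\alpha_8(n)\log n)$ time. Here $n\alpha_8(n)$ is the maximum length of a Davenport--Schinzel sequence of order $8$ on $n$ symbols. They leave open the gap between this size bound and the lower bound $\Omega(|\Ae|)$. We know of no later improvement, for points or for polygons.

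This paper closes the gap and also removes the logarithmic overhead from the running time. We show that $\F$ has size $O(N)$ and can be computed in $O(n\log n+N)$ time, where $N$ counts the pairs of edges at distance at most $2R$. In general position, $N=\Theta(|\Ae|)$.

The factor $\alpha_8(n)$ in~\cite{BDL} comes from envelopes. Stability depends on the extreme directions in which footholds are accessible, and the directions of two footholds may exchange their order as the body moves. Our main observation is that these exchanges can be avoided. We cut the disk around each polygon vertex into sectors of angle $\pi/3$, a device familiar from Yao's work on spanning trees~\cite{Yao}, and we trim each sector along a single ray. Within each of a constant number of families, the resulting direction functions never meet. Whatever is lost by trimming a sector is recovered from a single pair of footholds. As a result, $O(n)$ segments and circular arcs cut the plane into cells in each of which at most $25$ edges decide stability.

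Section~\ref{s:not} fixes the notations and states the results that we use. The families of functions are built in Section~\ref{s:stacks}. In Section~\ref{s:comp}, we bound the size of $\F$ and give the algorithm. Section~\ref{s:low} contains the matching lower bounds.

\section{Notations and previous results}\label{s:not}

We scale the plane so that $R=1$. Let $D(P)$ be the closed unit disk centered at $P$, let $u(\theta)=(\cos\theta,\sin\theta)$, and let $\ch$ denote the convex hull.

The set $\Sf$ is a union of pairwise disjoint compact polygonal regions, which may have holes and may be reduced to segments or points. Its boundary $\E$ is the union of $n$ closed segments $e_1,\ldots,e_n$, the \emph{edges}, any two of which meet at most in a common endpoint. An isolated point counts as an edge. As in~\cite{BDL}, an endpoint of an edge is a \emph{corner}, and an edge of positive length deprived of its endpoints is a \emph{wall}. Distinct walls are disjoint.

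Let $N$ be the number of pairs $i\le j$ such that $e_i$ and $e_j$ are at distance at most $2$. Thus $n\le N\le n^2$. Sifrony and Sharir~\cite{SS} use such a parameter for moving a ladder. The curves at distance $1$ from $e_i$ and from $e_j$ meet exactly when the pair is counted, since neither curve encloses the other. Hence $N=\Theta(|\Ae|)$ whenever the number of these curves through any point is bounded, and in particular in general position.

For a set $W$ of edges, put
\[
\F(W)=\Bigl\{P\in\RR^2 \Bigm| P\in\ch\Bigl(D(P)\cap\bigcup_{e\in W}e\Bigr)\Bigr\},
\]
and let $\Fe=\F(\{e_1,\ldots,e_n\})$. If $P\notin\Sf$, each leg can be shortened until its foot is on $\E$, and this does not affect stability. Therefore, as noted in~\cite{BDL},
\begin{equation}\label{e:union}
\F=\Fe\cup\Sf .
\end{equation}
The boundary of $\F$ is made of algebraic arcs of bounded degree, namely segments and arcs of circles, ellipses and conchoids~\cite{BDL}. The \emph{size} of $\F$ is the number of vertices and arcs of its boundary.

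Let $X(P)$ be the finite set formed by the corners in $D(P)$ and the points of the walls at distance exactly $1$ from $P$. Each nonempty $e_i\cap D(P)$ is a segment with its endpoints in $X(P)$, so
\begin{equation}\label{e:X}
P\in\Fe \iff P\in\ch(X(P)).
\end{equation}
For $P\notin\E$, let $K_W(P)$ be the convex cone generated by the vectors $z-P$, where $z$ ranges over the accessible points of the edges of $W$. If $P\notin\F(W)$, then $P$ is strictly separated from these points by a line. In that case there is a vector $v\neq0$ such that
\begin{equation}\label{e:sep}
\langle v,y\rangle>0\quad\text{for all } y\in K_W(P)\setminus\{0\}.
\end{equation}

A \emph{curve} will be a closed segment, a closed circular arc or a point. The \emph{cells} of an arrangement of curves are its vertices, its open arcs and its open faces. The endpoints of the curves are among the vertices. The \emph{vertical decomposition} refines the faces into trapezoids, each with at most two vertical sides and two sides on curves. We use the following result of Amato, Goodrich, and Ramos~\cite{AGR}. Mulmuley~\cite{Mul} had obtained the same bound in expectation.

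\begin{theorem}\label{t:arr}
The arrangement of $m$ curves, of which $k$ pairs intersect, and its vertical decomposition have size $O(m+k)$. They can be computed deterministically in $O(m\log m+k)$ time using $O(m+k)$ space.
\end{theorem}

\subsection*{Model of computation and degeneracies}

We work in the usual real RAM, where algebraic problems of constant size are solved in constant time and arrays are indexed by integers of $O(\log n)$ bits.

Arrangement algorithms are commonly described for curves in general position, while our curves may touch or overlap. Since $k$ counts pairs of curves, Theorem~\ref{t:arr} extends to this case by symbolic perturbation~\cite{EM}. One first removes the overlaps by sorting along each line or circle. One then replaces each curve by the boundary of an infinitesimal neighborhood, with unrelated widths, which creates $O(m+k)$ crossings. The trapezoids that lie outside these neighborhoods and are not infinitely thin tend to the desired ones. Their incidences are recovered in linear time by merging the sorted lists of trapezoids on the two sides of each thickened curve, and of each connected group of infinitely thin trapezoids. All the other arguments of this paper apply directly to degenerate inputs.

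\section{From spider robots to stacks of sheets}\label{s:stacks}

We show in this section that stability is decided by a constant number of lower envelopes, each formed by functions with pairwise disjoint graphs.

\begin{definition}\label{d:sheet}
A \emph{sheet} consists of a \emph{domain} $\Omega\subset\RR^2$, a continuous \emph{height} function $\Omega\to\RR$, and a \emph{label}, which is a set of one or two edges. A \emph{stack} is a finite set of sheets, no two of which have the same height at a common point of their domains. The \emph{lowest sheet} of a stack at $P$ is the sheet of least height among those whose domain contains $P$, if there are any.
\end{definition}

The intermediate value theorem gives the one property of stacks that we need.

\begin{lemma}\label{l:order}
Two sheets of a stack are in the same order at all the points of a connected set contained in both domains.
\end{lemma}

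We first define five stacks. Their purpose is to locate the smallest polar angle in $[0,\pi]$ at which a foothold is accessible.

\subsection{The wall stack}

Let $w$ be a wall and let $u(\nu)$, $0<\nu\le\pi$, be normal to $w$. For each nonempty interval $A$ among $[0,\nu]$ and $(\nu,\pi]$, we define a sheet with domain
\[
\{z-u(\theta)\mid z\in w,\ \theta\in A\}.
\]
The function $\theta\mapsto\langle u(\theta),u(\nu)\rangle$ is strictly monotone on $A$. Hence, for $P$ in the domain, the angle $\theta\in A$ such that $P+u(\theta)\in w$ is unique and depends continuously on $P$. This angle is the height of the sheet, and the label is the edge of $w$. The domain is bounded by two translates of $w$ and two unit circular arcs.

These sheets form a stack. Indeed, if two of them have height $\theta$ at $P$, then $P+u(\theta)$ lies on both walls. The walls are therefore equal, and so are the two intervals, since both contain $\theta$.

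\subsection{The corner stacks and the bridge stack}

For each corner $b$, fix an edge $e(b)$ that contains it. For $j=0,1,2$, let $A_j=[j\pi/3,(j+1)\pi/3]$ and
\[
\sigma_j(b)=\{b-r\,u(\theta)\mid 0<r\le1,\ \theta\in A_j\}.
\]
This sector is the set of placements from which $b$ is accessible in a direction of $A_j$. For $P=b-r\,u(\theta)$ in $\sigma_j(b)$, we write $\varphi_b(P)=\theta$.

\begin{lemma}\label{l:diam}
Every foothold in $\sigma_j(b)$ is accessible from every point of $\sigma_j(b)$.
\end{lemma}

\begin{proof}
If two points of the sector are at distances $s\le r\le1$ from $b$, then their squared distance is at most $r^2+s^2-rs\le r^2\le1$.
\end{proof}

If $\sigma_j(b)$ contains corners, let $a_j(b)$ be one of them that maximizes $\varphi_b$, and let $\mu_j(b)$ be this maximum. Otherwise, let $\mu_j(b)=-\infty$. The $j$th \emph{corner sheet} of $b$ has height $\varphi_b$, label $\{e(b)\}$, and domain
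\[
\{P\in\sigma_j(b)\mid \varphi_b(P)>\mu_j(b)\}.
\]
This domain is again a sector, possibly empty.

\begin{lemma}\label{l:corner}
For each $j$, the $j$th corner sheets form a stack.
\end{lemma}

\begin{proof}
Suppose that the sheets of two distinct corners $b$ and $b'$ both have height $\theta$ at $P$. Then $b$ and $b'$ lie on the same ray from $P$, say with $b'$ between $P$ and $b$. It follows that $b'\in\sigma_j(b)$ and $\varphi_b(b')=\theta$. Thus $\mu_j(b)\ge\theta$, and $P$ is not in the domain of the sheet of $b$, a contradiction.
\end{proof}

The fifth stack compensates for the parts of the sectors that we have cut off. Let $\rho(P)=\{P+t\,u(0)\mid t\ge0\}$ be the horizontal ray going right from $P$. For each pair $(b,j)$ such that $a=a_j(b)$ exists, we define a \emph{bridge sheet} with label $\{e(a),e(b)\}$ and domain
\[
\{P\in\sigma_j(b)\mid \rho(P)\cap[a,b]\ne\emptyset\}.
\]
This domain is the intersection of $\sigma_j(b)$ with a closed half-strip, possibly reduced to a ray. By Lemma~\ref{l:diam}, both $a$ and $b$ are accessible from each of its points. We give the bridge sheets distinct constant heights, so that together they form a stack.

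\subsection{Stability and lowest sheets}

\begin{proposition}\label{p:key}
Let $P\notin\E$, and let $W$ be a set of edges that contains the labels of the lowest sheets at $P$ of the five stacks above. Suppose that some point of $X(P)$ is seen from $P$ at a polar angle $\psi\in[0,\pi]$. Then $P\in\F(W)$, or $u(\theta')\in K_W(P)$ for some $\theta'\in[0,\psi]$.
\end{proposition}

\begin{proof}
Let $\theta\le\psi$ be the smallest angle of $[0,\pi]$ at which a point of $X(P)$ is seen from $P$. Among the points of $X(P)$ in that direction, let $b$ be the closest to $P$. If $b$ is a corner, choose $j$ with $\theta\in A_j$, so that $P\in\sigma_j(b)$ and $\varphi_b(P)=\theta$.

{\bf Case 1: $b$ lies on a wall.} Then $b=P+u(\theta)$, so some wall sheet has height $\theta$ at $P$. The lowest wall sheet at $P$ has a height $\theta'\in[0,\theta]$, and $P+u(\theta')$ lies on the edge of its label. Hence $u(\theta')\in K_W(P)$.

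{\bf Case 2: $b$ is a corner and $\theta>\mu_j(b)$.} Then the $j$th corner sheet of $b$ has height $\theta$ at $P$. The lowest sheet of that stack at $P$ has a height $\theta'\in[0,\theta]$, and its corner is accessible in direction $\theta'$. Again $u(\theta')\in K_W(P)$.

{\bf Case 3: $b$ is a corner and $\theta\le\mu_j(b)$.} Write $a=a_j(b)$ and $\mu=\mu_j(b)$. We have $a\in X(P)$ by Lemma~\ref{l:diam}, and $a\ne P$ since $P\notin\E$. We claim that $[a,b]$ meets $\rho(P)$.

If $\theta=\mu$, then $a$ and $P$ lie on the same ray from $b$. By the choice of $b$, the corner $a$ is not between $P$ and $b$. So $P\in[a,b]$, and the claim holds.

If $\theta<\mu$, write $P=b-r\,u(\theta)$ and $a=b-s\,u(\mu)$ with $r,s>0$. Then
\[
\det(b-P,\,a-P)=-rs\sin(\mu-\theta)<0,
\]
so $a-P$ has a polar angle $\omega\in(\theta-\pi,\theta)$. The minimality of $\theta$ excludes $\omega\ge0$. Thus $\omega<0\le\theta$ and $\theta-\omega<\pi$, which proves the claim.

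By the claim, $P$ is in the domain of a bridge sheet. Let $a'$ and $b'$ be the corners that define the lowest bridge sheet at $P$. They are accessible from $P$, they lie on edges of $W$, and $[a',b']$ contains a point of $\rho(P)$. If this point is $P$, then $P\in\F(W)$. Otherwise, $u(0)\in K_W(P)$.
\end{proof}

We now apply the same construction to the images of $\Sf$ under the three maps $(x,y)\mapsto(-x,y)$, $(x,-y)$, $(-x,-y)$, and map the resulting sheets back. This gives $20$ stacks altogether. We add the \emph{edge stack}, which has for each $i$ a sheet with domain $e_i$, constant height $i$ and label $\{e_i\}$.

Let $W(P)$ be the union of the labels of the lowest sheets at $P$ of these $21$ stacks. It has at most $4(1+3+2)+1=25$ edges.

\begin{theorem}\label{t:local}
For every $P\in\RR^2$, we have $P\in\Fe$ if and only if $P\in\F(W(P))$.
\end{theorem}

\begin{proof}
Let $W=W(P)$. Clearly $\F(W)\subset\Fe$. Suppose that $P\notin\F(W)$. Then $P\notin\E$, for otherwise the edge stack would put in $W$ an edge through $P$. Let $v$ satisfy~(\ref{e:sep}).

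Consider any $z\in X(P)$. By symmetry, we may assume that $z-P$ has a polar angle $\psi\in[0,\pi]$. Proposition~\ref{p:key} and its mirror image in the vertical axis give angles $0\le\theta'\le\psi\le\theta''\le\pi$ such that $u(\theta')$ and $u(\theta'')$ belong to $K_W(P)$. By~(\ref{e:sep}), these two vectors are not opposite, so $\theta''-\theta'<\pi$. Hence $z-P$ is a nonnegative combination of them, and $\langle v,z-P\rangle>0$.

As this holds for all $z\in X(P)$, we get $P\notin\ch(X(P))$. By~(\ref{e:X}), $P\notin\Fe$.
\end{proof}

\section{Computation of $\F$}\label{s:comp}

The set $W(P)$ can change only when $P$ enters or leaves a domain. This bounds the size of $\F$ (Section~\ref{s:size}). To compute $\F$, we find all the sets $W(P)$ in linear time (Sections~\ref{s:int} and~\ref{s:labels}) and then treat each trapezoid separately (Section~\ref{s:final}).

\subsection{Size of $\F$}\label{s:size}

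The boundary of each domain consists of $O(1)$ points, open segments and open unit circular arcs. The domain is the union of its interior and of some of these pieces. Let $\Gamma$ be the family of the closures of all these pieces, each recorded with its sheet, and let $\B$ be the arrangement of $\Gamma$. Every domain is then a union of cells of $\B$. So is $\Sf$, because the edges are domains.

\begin{lemma}\label{l:count}
The family $\Gamma$ has $O(n)$ curves and $O(N)$ intersecting pairs. Moreover, there are $O(N)$ pairs $(\gamma,c)$ such that $\gamma\in\Gamma$ and $c$ is a cell of $\B$ contained in $\gamma$.
\end{lemma}

\begin{proof}
Assign each wall sheet or edge sheet to its edge, and assign the corner and bridge sheets defined in the sectors of $b$ to $e(b)$. Each edge receives $O(1)$ sheets, and their domains lie within distance $1$ of that edge. So there are $O(n)$ curves, and two of them can meet only if their edges are at distance at most $2$. This gives $O(N)$ intersecting pairs. Finally, a curve that meets $d$ other curves contains $O(d+1)$ vertices and arcs of $\B$.
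\end{proof}

\begin{proposition}\label{p:cell}
On each cell $c$ of $\B$, the set $W(P)$ is a fixed set $W_c$ of at most $25$ edges. If $c\subset\Sf$, then $c\subset\F$. Otherwise, $\F\cap c=\F(W_c)\cap c$.
\end{proposition}

\begin{proof}
The same sheets are defined at all the points of $c$, and $c$ is connected. By Lemma~\ref{l:order}, each stack has the same lowest sheet throughout $c$. The rest follows from Theorem~\ref{t:local} and~(\ref{e:union}).
\end{proof}

\begin{theorem}\label{t:size}
The free space $\F$ has size $O(N)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:count} and Theorem~\ref{t:arr}, the vertical decomposition of $\B$ partitions the plane into $O(N)$ points, open arcs and open trapezoids. Let $\tau$ be one of these pieces, and let $c$ be the cell of $\B$ that contains it. Then $\F\cap\tau$ is either $\tau$ or $\F(W_c)\cap\tau$.

By Carath\'eodory's theorem, $P\in\F(W_c)$ if and only if $P$ is a convex combination of three points of $D(P)$ lying on edges of $W_c$. Since $|W_c|\le25$, this is a first-order formula of bounded size over the reals. Hence $\F\cap\tau$ is a semialgebraic set of bounded complexity, and its boundary consists of $O(1)$ points and algebraic arcs of bounded degree. Summing over all $\tau$ gives the result.
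\end{proof}

\subsection{Minima of intervals}\label{s:int}

Following the idea of~\cite{BDDP}, we will visit the cells of an arrangement in an order fixed in advance and process the updates off-line. In~\cite{BDDP} the object maintained is a convex hull. Here it is only a minimum, for which constant amortized time suffices.

We claim no novelty for the next lemma; see~\cite{EMu,Poster} for off-line priority queues. We include a proof because our elements can be compared only when they are present together. It uses the blocks and tables that are standard for range minima~\cite{BF}.

\begin{lemma}\label{l:offline}
Consider a family of $m$ intervals of $\{1,\ldots,M\}$. Suppose that any two intersecting intervals can be compared in constant time, and that, for each $t$, this comparison totally orders the intervals that contain $t$. Then the least interval containing $t$ can be found, for all $t$, in $O(M+m)$ total time and space.
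\end{lemma}

\begin{proof}
Assume $M\ge2$, and cut $\{1,\ldots,M\}$ into blocks of length $\ell=\lceil\frac12\log_2M\rceil$, the last one possibly shorter. Each interval splits into at most two \emph{short} pieces, each inside a block, and at most one \emph{long} piece, which is a union of blocks. We treat the two kinds separately and compare the two answers for each $t$.

{\bf Long pieces.} We keep a table entry for each range of $2^h$ consecutive blocks, $h\ge0$. There are $O((M/\ell)\log M)=O(M)$ entries. An entry retains the least of the intervals offered to it. Each long piece is the union of two such ranges, possibly overlapping, and we offer it to both. Then, for decreasing $h\geq 1$, we offer the content of each entry to the two halves of its range. All the intervals offered to an entry contain its range, so they are totally ordered. At the end, the entry of a single block holds the least long piece that covers the block.

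{\bf Short pieces.} We scan each block from left to right and maintain a list of \emph{candidates} among the pieces that contain the current position. The candidates have distinct right endpoints, and they increase in the given order when sorted by right endpoint. Every other piece containing the current position is greater than some candidate that ends no earlier. The answer is thus the first candidate, which is deleted when the scan passes its right endpoint.

When a piece $I$ begins, we look for the first candidate $J$ that ends no earlier than $I$. If $J$ exists and is less than $I$, we discard $I$. Otherwise, we delete the candidates that end no later than $I$ and are greater than $I$, and we insert $I$. The deleted candidates are the last ones among those ending no later than $I$, so they are found by successive predecessor searches. This preserves the invariants and takes $O(1)$ amortized comparisons and searches per piece.

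We store the candidates in an array indexed by right endpoint, together with an $\ell$-bit mask of the occupied positions. A search then takes constant time, by lookup in a table built once in $O(\ell^2 2^\ell)=O(M)$ time.
\end{proof}

\subsection{Computation of the sets $W_c$}\label{s:labels}

\begin{proposition}\label{p:labels}
Given $\B$ and its vertical decomposition, we can compute all the sets $W_c$, and find the cells contained in $\Sf$, in $O(N)$ time and space.
\end{proposition}

\begin{proof}
Using the decomposition, we pick a sample point in each cell. By walking along the curves, we list for each vertex and arc of $\B$ the curves that contain it. These lists have total length $O(N)$ by Lemma~\ref{l:count}.

Form a graph on the cells by joining each arc to its incident faces, and each vertex to one incident face. This graph is connected and has size $O(N)$. Walking around a spanning tree, starting from the unbounded face, gives a sequence $c_1,\ldots,c_M$ that contains every cell, with $M=O(N)$. Each vertex or arc of $\B$ has degree at most two in the graph, so it occurs at most twice. Of two consecutive cells, one is a face and the other lies on its boundary. Their union is therefore connected.

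A \emph{run} of a sheet is a maximal interval of indices $t$ such that $c_t$ lies in its domain. No domain contains $c_1$. If a domain contains exactly one of $c_t$ and $c_{t+1}$, then the one of these two cells that is not a face lies on the boundary of the domain. The list of that cell thus contains a curve of the sheet. So we find the ends of all the runs by scanning one list at each step and testing the two sample points against the corresponding domains. Each list is scanned at most four times. Hence there are $O(N)$ runs, and they are found in $O(N)$ time.

Now fix a stack and consider two intersecting runs. They belong to distinct sheets. The cells $c_t$ with $t$ in both runs have a connected union, which lies in both domains. By Lemma~\ref{l:order}, the two sheets are in the same order on this whole union, and we obtain this order in constant time from one sample point. For each $t$, the runs that contain $t$ are thereby totally ordered by height on $c_t$. Lemma~\ref{l:offline} now gives the lowest sheet on every cell in $O(N)$ time. Doing this for the $21$ stacks yields the sets $W_c$.

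Finally, the unbounded face is outside $\Sf$, and membership in $\Sf$ changes only at cells contained in $\E$. Near such a cell, the input tells us which sides belong to $\Sf$. One more traversal of $\B$ thus finds the cells contained in $\Sf$.
\end{proof}

\subsection{Construction of $\F$}\label{s:final}

\begin{theorem}\label{t:main}
For pairwise disjoint polygonal foothold regions with $n$ edges in total, possibly including segments and points, the free space of the spider robot can be computed deterministically in $O(n\log n+N)$ time using $O(N)$ space.
\end{theorem}

\begin{proof}
There are $O(N)$ pairs of corners at distance at most $1$. Fixed-radius near neighbor search reports them in $O(n\log n)$ time plus constant time per pair~\cite{DD}. One pass over these pairs gives all the corners $a_j(b)$, for $\Sf$ and for its three images. Each sheet is then built in constant time.

By Lemma~\ref{l:count} and Theorem~\ref{t:arr}, we obtain $\B$ and its vertical decomposition in $O(n\log n+N)$ time. We then apply Proposition~\ref{p:labels}.

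As in the proof of Theorem~\ref{t:size}, each piece $\tau$ of the decomposition can now be subdivided, in constant time, into $O(1)$ points, arcs and regions, each inside or outside $\F$. A trapezoid creates $O(1)$ new vertices on its boundary. We insert them by scanning that boundary, at a total cost of $O(N)$. The result is a planar map of size $O(N)$ in which $\F$ is a union of marked cells. It remains to erase the vertices and arcs that are not on the boundary of $\F$, and to join consecutive arcs with the same supporting algebraic curve. This takes linear time.
\end{proof}

{\em Remark.} Point location in the vertical decomposition~\cite{EGS} returns $W(P)$ in $O(\log n)$ time. In constant additional time, we can then decide whether $P$ is stable and, if so, produce at most three accessible footholds whose convex hull contains $P$.

\section{Lower bounds}\label{s:low}

Both terms of the running time are necessary, even for point footholds. This follows from known results.

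\begin{proposition}\label{p:low}
For $n\le k\le n^2$, there are sets of $n$ point footholds with $N=O(k)$ whose free space has size $\Omega(k)$. Moreover, in the algebraic computation tree model, any algorithm that computes $\F$ needs $\Omega(n\log n)$ time on some inputs with $N=n$.
\end{proposition}

\begin{proof}
By~\cite{BDDP}, there are sets of $m$ points whose free space has size $\Omega(m^2)$. Take $m=\lfloor\sqrt k\rfloor$, and add $n-m$ points far from these and from each other. Then $N\le m^2+n\le2k$.

For the second statement, associate with $x\in\RR^n$ the $n$ distinct footholds $(x_i,i/n)$. If all their distances exceed $2$, then $N=n$ and $\F=\Sf$. Otherwise, the midpoint of a closest pair belongs to $\F\setminus\Sf$. Suppose that an algorithm takes time at most $T(n)$ whenever $N=n$. By running it for at most $T(n)$ steps and inspecting its output, we decide in $O(T(n)+n)$ time whether all the distances exceed $2$. The set of such $x$ avoids the hyperplanes $x_i=x_j$ and realizes every ordering of the coordinates, so it has at least $n!$ connected components. By Ben-Or's theorem~\cite{BO}, deciding membership in this set requires depth $\Omega(\log n!)-O(n)$.
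\end{proof}

\section{Conclusion}

By Theorems~\ref{t:size} and~\ref{t:main}, the free space of a spider robot on polygonal foothold regions has size $O(N)$ and can be computed in $O(n\log n+N)$ time. In the notation of~\cite{BDL} and in general position, these bounds read $O(|\Ae|)$ and $O(n\log n+|\Ae|)$. By Proposition~\ref{p:low}, they are tight over the whole range of $N$. In terms of $n$ alone, the worst-case size and time are both $\Theta(n^2)$, for polygons as for points.

On a particular input, $\F$ may be much smaller than $N$. We do not know whether it can be computed in time close to linear in $n$ plus its own size. The other models proposed in~\cite{BDL}, with legs of different lengths or with several attachment points, are not covered by our results.

\end{document}
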